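\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage{hyperref}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{condition}[proposition]{Condition}
\numberwithin{equation}{section}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Sx}{\mathcal{S}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\by}{\boldsymbol{y}}
\newcommand{\bQ}{\boldsymbol{Q}}
\newcommand{\bp}{\boldsymbol{p}}
\newcommand{\bpi}{\boldsymbol{\pi}}

\begin{document}

\title{A short proof of the relative entropy limit theorem for exchangeable particle systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
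A theorem of Budhiraja, Dupuis, Fischer and Ramanan identifies the limit of the scaled relative entropy of a product measure, taken with respect to an exchangeable law, as a large deviation rate function. The theorem is given here a short and elementary proof, under the original hypotheses, that consists of one exact identity and one compactness argument. It is also shown that, when the theorem is applied to weakly interacting Markov processes at positive times, the locally uniform large deviation principle it requires follows from the ordinary one.
\end{abstract}

\noindent\emph{2020 Mathematics Subject Classification.} Primary: 60F10, 60K35; Secondary: 60G09, 60J27, 94A17.

\medskip
\noindent\emph{Key Words and Phrases.} Relative entropy, exchangeability, large deviations, weakly interacting particle systems, nonlinear Markov processes, Lyapunov functions.

\section{Introduction}

We study $N$ particles with states in $\X=\{1,\ldots,d\}$ whose joint law $\bQ^N$ is exchangeable. Such a law is determined by the distribution that it gives to the empirical measure
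\begin{equation}\label{eq:rn}
r^N(\bx)\doteq\frac1N\sum_{i=1}^N\delta_{x_i},\qquad \bx\in\X^N .
\end{equation}
The leading example is the law, at a fixed time or in equilibrium, of a Markov system in which the particles feel one another only through \eqref{eq:rn}. As $N$ grows, the empirical measure of such a system follows a nonlinear forward equation, and its large deviations have been analyzed by several authors (see, e.g., \cite{Leo,BorSun,DRW}).

In \cite{BDFR,BDFR2}, Budhiraja, Dupuis, Fischer and Ramanan proposed building Lyapunov functions for the nonlinear equation out of the relative entropies of the $N$-particle system. The method has since been carried over to heterogeneous Gibbs systems \cite{DSZ}. Its general basis is Theorem 5.2 of \cite{BDFR}, which asserts that
\begin{equation}\label{eq:limit}
\lim_{N\to\infty}\frac1N R\left(\otimes^N q\,\Vert\,\bQ^N\right)=J(q)
\end{equation}
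for every probability measure $q$ on $\X$, provided that $r^N$ under $\bQ^N$ satisfies a locally uniform large deviation principle (LDP) with a finite rate function $J$.

\subsection{Discussion of main results}

The purpose of this paper is to give a simpler proof of \eqref{eq:limit}. The only earlier proof that we know of is the one in \cite{BDFR}. It works with the probabilities of individual configurations, and so it must estimate how many configurations share a given empirical measure. This is done through a second locally uniform LDP, for the uniform product measure, which is derived from combinatorial bounds. The two LDPs are merged, and the limit is taken using the strong law of large numbers, a uniform bound and bounded convergence. The term $\sum_x q_x\log q_x$ arises twice along the way and cancels at the end.

We make the cancellation at the start, where it is exact. The number of configurations drops out of the likelihood ratio of two exchangeable laws, and so it never has to be estimated. What remains, up to $O(N^{-1}\log N)$, is an average of the very quantities whose convergence is being assumed. A variance bound and the choice of one convergent subsequence then finish the proof. The whole argument is in Section \ref{sec:main}, and it uses no result from large deviation theory.

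The ingredients are classical. The cancellation expresses the invariance of relative entropy under a sufficient statistic \cite{KL}. The polynomial bound on the number of empirical measures is the starting point of the method of types \cite[Section 2.1]{DZ}. The quadratic penalty that we use is borrowed from the Bohman--Korovkin proof of the convergence of Bernstein polynomials \cite{Kor}. The plan of exploiting the concentration of $r^N$ under $\otimes^Nq$ is already in \cite{BDFR}.

Two related results should be mentioned. Ge and Qian \cite{GQ} use a concentration argument to obtain an analogue of \eqref{eq:limit} for the molecule counts of a reaction network, under regularity assumptions on the rate function and the prefactor. Mariani \cite{Mar} characterizes LDPs through $\Gamma$-convergence of scaled relative entropies. That theory gives the lower bound in \eqref{eq:limit}, but it does not give the upper bound along the prescribed sequence $\otimes^Nq$.

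We then turn to the two applications treated in \cite{BDFR}. For general Markov systems, the locally uniform LDP is quoted there from \cite{DRW}. We derive it from the ordinary LDP by a direct estimate. The proof of \eqref{eq:limit} does not depend on this part of the paper.

\subsection{Outline of the paper and notation}

Section \ref{sec:background} contains the definitions. The limit \eqref{eq:limit} is proved in Section \ref{sec:main}. It is applied to Gibbs measures in Section \ref{sec:gibbs}, and to general weakly interacting systems in Section \ref{sec:general}.

Probability measures on $\X$ are regarded as points of the unit simplex $\Sx\subset\mathbb{R}^d$. The range of $r^N$ is $\Sx_N\doteq\Sx\cap\frac1N\mathbb{Z}^d$, which has at most $(N+1)^d$ elements. For probability measures $a,b$ on a finite set, we write
\[
R(a\Vert b)\doteq\sum_u a(u)\log\frac{a(u)}{b(u)},\qquad H(a)\doteq-\sum_u a(u)\log a(u).
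\]
Terms with $a(u)=0$ are omitted, and $R(a\Vert b)=\infty$ if $b(u)=0<a(u)$ for some $u$. The Euclidean norm is $|\cdot|$, and $\Vert r-r'\Vert\doteq\frac12\sum_x|r_x-r'_x|$ is the total variation distance.

\section{Background and Model Description}\label{sec:background}

\subsection{Locally uniform large deviations}

Given probability measures $\bQ^N$ on $\X^N$, $N\in\mathbb{N}$, set
\begin{equation}\label{eq:jn}
b_N(r)\doteq\bQ^N(r^N=r),\qquad j_N(r)\doteq-\frac1N\log b_N(r)\in[0,\infty],\qquad r\in\Sx_N .
\end{equation}
The following is Definition 5.1 of \cite{BDFR}.

\begin{definition}\label{def:lu}
The empirical measure satisfies a locally uniform LDP under $\bQ^N$, with lower semicontinuous rate function $J:\Sx\to[0,\infty]$, if $j_N(z^N)\to J(z)$ whenever $z^N\in\Sx_N$ and $z^N\to z$.
\end{definition}

The same property then holds along subsequences, since the missing terms can be filled in with points of $\Sx_N$ nearest to $z$.

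\subsection{The $N$-particle system}

The model described here is needed only in Section \ref{sec:general}. Consider the Markov process on $\X^N$ in which particles jump one at a time, with particle $i$ moving from $x_i$ to $y\neq x_i$ at rate $\Gamma^N_{x_iy}(r^N(\bx))$. We denote its rate matrix by $\boldsymbol{\Psi}^N$, its law at time $t$ by $\bp^N(t)$, and its empirical measure at time $t$ by $\mu^N(t)$. The rates are invariant under relabeling, so $\bp^N(t)$ is exchangeable if $\bp^N(0)$ is.

\begin{condition}\label{cond}
For $x\neq y$, the functions $\Gamma^N_{xy}$ converge uniformly on $\Sx$ to a continuous function $\Gamma_{xy}$. The rate matrix $\Gamma(r)$ is irreducible for every $r\in\Sx$.
\end{condition}

These are Conditions 2.1 and 5.3 of \cite{BDFR}, with continuity in place of Lipschitz continuity.

\section{Relative Entropy Asymptotics for Exchangeable Laws}\label{sec:main}

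We now prove the main result, which is Theorem 5.2 of \cite{BDFR}.

\begin{theorem}\label{thm:main}
Let each $\bQ^N$ be exchangeable, and let the empirical measure satisfy a locally uniform LDP under $\bQ^N$ with a rate function $J$ that is finite on $\Sx$. Then, for every $q\in\Sx$,
\[
\lim_{N\to\infty}\frac1N R\left(\otimes^N q\,\Vert\,\bQ^N\right)=J(q).
\]
\end{theorem}

\begin{proof}
Let $E$ denote expectation under $\otimes^Nq$, and let $a_N$ be the law of $r^N$ under $\otimes^Nq$. Both $\otimes^Nq$ and $\bQ^N$ are constant on each set $\{r^N=r\}$, so their ratio on that set is $a_N(r)/b_N(r)$. Hence
\begin{equation}\label{eq:identity}
\frac1N R\left(\otimes^N q\,\Vert\,\bQ^N\right)
=\frac1N\sum_{r\in\Sx_N}a_N(r)\log\frac{a_N(r)}{b_N(r)}
=E\left[j_N(r^N)\right]-\frac{H(a_N)}{N}.
\end{equation}
The last term tends to zero, because $0\le H(a_N)\le\log|\Sx_N|\le d\log(N+1)$. To handle the other term, let $z^N$ attain the maximum in
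\[
m_N\doteq\max_{r\in\Sx_N}\left\{|j_N(r)-J(q)|-\sqrt N\,|r-q|^2\right\}.
\]
Since $E|r^N-q|^2=\frac1N\sum_xq_x(1-q_x)\le\frac1N$, we have
\[
E\left|j_N(r^N)-J(q)\right|\le m_N+N^{-1/2},
\]
and it suffices to show that $\limsup_N m_N\le0$. Take a subsequence along which $m_N$ tends to its upper limit and $z^N$ tends to some $z\in\Sx$. By hypothesis, $|j_N(z^N)-J(q)|$ tends along it to the finite number $|J(z)-J(q)|$. If $z=q$, this number is zero, and so $\limsup_N m_N\le 0$. If $z\neq q$, then $\sqrt N|z^N-q|^2\to\infty$, and so $m_N\to-\infty$.
\end{proof}

\begin{remark}\label{rem:uniform}
\emph{Suppose that $q^N\to q$ in $\Sx$. The proof is unchanged if we use the measure $\otimes^Nq^N$ and the penalty $\sqrt N|r-q^N|^2$, and it gives $\frac1NR(\otimes^Nq^N\Vert\bQ^N)\to J(q)$. As $\Sx$ is compact, this means that $J$ is continuous and that the convergence in Theorem \ref{thm:main} is uniform in $q$.}
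\end{remark}

\section{Gibbs Systems}\label{sec:gibbs}

Let $\Phi:\Sx\to\mathbb{R}$ be continuous, and define $\bpi_N(\bx)\doteq Z_N^{-1}\exp(-N\Phi(r^N(\bx)))$, where $Z_N$ is the normalizing constant. With $\Phi(r)=\sum_xK(x,r)r_x$, the next statement is Theorem 4.2 of \cite{BDFR}. To check Definition \ref{def:lu} for this example, we use the standard fact that the number of configurations with empirical measure $r\in\Sx_N$ lies between $(N+1)^{-d}e^{NH(r)}$ and $e^{NH(r)}$ \cite[Lemma 2.1.8]{DZ}.

\begin{corollary}
Let $C\doteq\min_{\Sx}(\Phi-H)$. Then, uniformly in $q\in\Sx$,
\[
\lim_{N\to\infty}\frac1NR\left(\otimes^Nq\,\Vert\,\bpi_N\right)=\Phi(q)+\sum_{x\in\X}q_x\log q_x-C .
\]
\end{corollary}

\begin{proof}
For $\bQ^N=\bpi_N$, the counting bound gives $j_N=\Phi-H+\frac1N\log Z_N+o(1)$ uniformly on $\Sx_N$. The largest value of $b_N$ lies in $[(N+1)^{-d},1]$, so $\min j_N\to0$. By the continuity of $\Phi-H$, it follows that $\frac1N\log Z_N\to-C$. Thus Definition \ref{def:lu} holds with $J=\Phi-H-C$, and Theorem \ref{thm:main} and Remark \ref{rem:uniform} apply.
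\end{proof}

\section{General Markov Systems}\label{sec:general}

In this section $\bQ^N=\bp^N(t)$ for a fixed $t>0$, so that $j_N(r)=-\frac1N\log P(\mu^N(t)=r)$. We show that the dynamics make the functions $j_N$ bounded and equicontinuous, whatever the initial law. This removes the difference between the ordinary LDP and the locally uniform one.

\subsection{A regularity estimate}

Under Condition \ref{cond} there are constants $\Lambda<\infty$, $c\in(0,1]$, $\rho_0\in(0,1/e]$ and $N_0\ge1/\rho_0$ such that the following hold for $N\ge N_0$.
\begin{enumerate}
\item[(a)] $\sum_{y\ne x}\Gamma^N_{xy}(r)\le\Lambda$ for all $x\in\X$ and $r\in\Sx$.
\item[(b)] For each $r\in\Sx$ there is an irreducible matrix $A$, with entries in $\{0,1\}$ and zero diagonal, such that $\Gamma^N_{xy}(r')\ge cA_{xy}$ whenever $x\ne y$ and $\Vert r'-r\Vert\le\rho_0$.
\end{enumerate}
For (b), note that the entries of $\Gamma$ that are positive at a point stay bounded away from zero on a neighborhood of that point. Cover $\Sx$ by finitely many such neighborhoods, choose $\rho_0$ so that every closed ball of radius $\rho_0$ lies in one of them, and use the uniform convergence of $\Gamma^N$.

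Let $\omega(\rho)\doteq\rho\log(1/\rho)$ and $\omega(0)\doteq0$. The function $\omega$ is increasing on $[0,\rho_0]$.

\begin{proposition}\label{prop:reg}
Assume Condition \ref{cond} and fix $t>0$. There is $B<\infty$ such that, for all $N\ge N_0$, all initial laws, and all $r,r'\in\Sx_N$ with $\Vert r-r'\Vert\le\rho_0$,
\[
j_N(r)\le B,\qquad |j_N(r)-j_N(r')|\le B\,\omega(\Vert r-r'\Vert).
\]
\end{proposition}

The proof steers the process to a prescribed point during a short final interval, which is the customary route to local estimates (cf.\ \cite{DRW}). The time spent in doing so is recovered by H\"older's inequality. The outcome is a Harnack inequality with a power, of the kind introduced by Wang \cite{Wan}. For another use of uniformization to prove Harnack-type inequalities for Markov chains, see \cite{DLZ}.

\medskip
\begin{proof}
Since the initial law is arbitrary, the Markov property lets us assume that $t\le1$. By (a), the matrix $M\doteq\boldsymbol{\Psi}^N+N\Lambda I$ has nonnegative entries. For $s\ge0$, put
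\[
v_s(r)\doteq e^{N\Lambda s}P(\mu^N(s)=r)=\sum_{\bx:\,r^N(\bx)=r}\left(\bp^N(0)e^{sM}\right)(\bx).
\]

We first compare nearby points. Let $\rho\doteq\Vert r-r'\Vert\le\rho_0$. Any $\bx$ with $r^N(\bx)=r$ can be turned into some $\by$ with $r^N(\by)=r'$ by changing the coordinates in a set $D$ of size $N\rho$. Every configuration that agrees with $\bx$ outside $D$ has empirical measure within $\rho$ of $r$. By (b), the restriction of $M$ to these configurations dominates $c\sum_{i\in D}A_i$ entrywise, where $A_i$ acts as $A$ on coordinate $i$. The matrices $A_i$ commute, and so for $\delta\in(0,1]$,
\[
e^{\delta M}(\bx,\by)\ge\prod_{i\in D}e^{c\delta A}(x_i,y_i)\ge(c\delta/d)^{dN\rho}.
\]
The second inequality holds because $A$ joins $x_i$ to $y_i$ by a path of some length $k<d$, and $(c\delta)^k/k!\ge(c\delta/d)^d$. Writing $e^{tM}=e^{sM}e^{(t-s)M}$ and summing over $\bx$, we obtain
\begin{equation}\label{eq:steer}
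v_t(r')\ge v_s(r)\left(c(t-s)/d\right)^{dN\rho},\qquad 0\le s<t .
\end{equation}

We next compare nearby times. For $\theta\in(0,1)$, let $s\doteq te^{-\theta}$ and $T\doteq te^{1-\theta}$. Then $t=s^{1-\theta}T^\theta$ and $t-s\ge t\theta/2$. As a function of time, $v_\cdot(r)$ is a power series with nonnegative coefficients, so H\"older's inequality gives
\begin{equation}\label{eq:holder}
v_t(r)\le v_s(r)^{1-\theta}\,v_T(r)^\theta\le v_s(r)^{1-\theta}\,e^{N\Lambda\theta et}.
\end{equation}
Insert \eqref{eq:steer} into \eqref{eq:holder}, and recall that $v_t=e^{N(\Lambda t-j_N)}$. Since $(e-1)t\le2$, taking logarithms yields
\begin{equation}\label{eq:harnack}
(1-\theta)\,j_N(r')\le j_N(r)+2\Lambda\theta+d\rho\log\frac{2d}{ct\theta}.
\end{equation}

Both assertions follow from \eqref{eq:harnack}. Some $r^*\in\Sx_N$ has probability at least $(N+1)^{-d}$, and therefore $j_N(r^*)\le d$. By moving up to $\lfloor N\rho_0\rfloor\ge N\rho_0/2$ particles at a time, we can reach any point of $\Sx_N$ from $r^*$ in at most $\lceil2/\rho_0\rceil$ steps of length at most $\rho_0$. Applying \eqref{eq:harnack} with $\theta=1/2$ at each step gives $j_N\le B_1$, where $B_1$ depends on neither $N$ nor the initial law. For $0<\rho\le\rho_0$, the choice $\theta=\rho$ now gives
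\[
j_N(r')-j_N(r)\le\rho\left(B_1+2\Lambda+d\log\frac{2d}{ct}\right)+d\,\omega(\rho).
\]
Since $\rho\le\omega(\rho)$ and the roles of $r$ and $r'$ can be exchanged, the proof is complete.
\end{proof}

\subsection{Identification of the limit}

Recall that $\{\mu^N(t)\}$ satisfies the ordinary LDP with lower semicontinuous rate function $J_t$ if, for every open set $U\subset\Sx$ and every closed set $V\subset\Sx$,
\[
\liminf_{N\to\infty}\frac1N\log P(\mu^N(t)\in U)\ge-\inf_UJ_t,\qquad
\limsup_{N\to\infty}\frac1N\log P(\mu^N(t)\in V)\le-\inf_VJ_t .
\]

\begin{theorem}\label{thm:markov}
Assume Condition \ref{cond}, let $\bp^N(0)$ be exchangeable, and fix $t>0$. Suppose that $\{\mu^N(t)\}$ satisfies the ordinary LDP with rate function $J_t$. Then $J_t$ is finite, the LDP is locally uniform, and
\[
\lim_{N\to\infty}\frac1NR\left(\otimes^Nq\,\Vert\,\bp^N(t)\right)=J_t(q)\quad\text{uniformly in }q\in\Sx .
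\]
\end{theorem}

\begin{proof}
Let $z^N\in\Sx_N$ converge to $z$, and let $U$ be the open $\Vert\cdot\Vert$-ball in $\Sx$ with center $z$ and radius $\rho<\rho_0/2$. For large $N$ we have $z^N\in U$, and Proposition \ref{prop:reg} gives
\[
e^{-Nj_N(z^N)}\le P(\mu^N(t)\in U)\le P(\mu^N(t)\in\overline U)\le(N+1)^de^{-N(j_N(z^N)-B\omega(2\rho))}.
\]
The two bounds of the LDP therefore imply
\[
\inf_{\overline U}J_t\le\liminf_{N\to\infty}j_N(z^N)\le\limsup_{N\to\infty}j_N(z^N)\le J_t(z)+B\omega(2\rho).
\]
Letting $\rho\to0$ and using lower semicontinuity, we find that $j_N(z^N)\to J_t(z)$. In particular, $J_t(z)\le B$. Theorem \ref{thm:main} and Remark \ref{rem:uniform} now give the last assertion.
\end{proof}

\begin{remark}
\emph{Theorem 5.5 of \cite{BDFR} rests on two quoted results: the ordinary LDP for $\mu^N(t)$ \cite{Leo,BorSun}, and its locally uniform refinement \cite{DRW}. The first is the hypothesis of Theorem \ref{thm:markov}, and we do not reprove it. The second is no longer needed.}

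\emph{The restriction to $t>0$ cannot be dropped. Let $d\ge2$, and let $\bp^N(0)$ be uniform on $\{r^N=z^N\}$, where $z^N$ tends to an interior point $q$ of $\Sx$. The ordinary LDP holds at time zero with $J_0(q)=0$, yet $R(\otimes^Nq\Vert\bp^N(0))=\infty$ for every $N$. At $t=0$ one must therefore verify the hypotheses of Theorem \ref{thm:main} directly.}
\end{remark}

\begin{remark}
\emph{For $N\ge N_0$, property (b) makes $\boldsymbol{\Psi}^N$ irreducible, so it has a unique stationary law $\bpi_N$, which is exchangeable. We may take $\bp^N(0)=\bpi_N$ and $t=1$ in Theorem \ref{thm:markov}. It follows that $\frac1NR(\otimes^Nq\Vert\bpi_N)$ converges whenever the stationary empirical measures satisfy an ordinary LDP, such as those established in \cite{BorSun}, and that the limit is the rate function. No Gibbs structure is required.}
\end{remark}

\end{document}
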